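# Multiple Source Fault Tolerant BFS Trees in Sublinear Distributed Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider an undirected unweighted network $G$ with $n$ vertices, diameter $D$ and a set $S$ of $\sigma$ sources. A *$k$ FT-MBFS* is a subgraph of $G$ that preserves the distance from every source to every vertex after any $k$ edges fail. We study how fast the network can compute a sparse such subgraph in the CONGEST model.

Ghaffari and Parter [SPAA16] solved this problem for one source and one failure. Parter [DISC20] handled two failures, obtaining $\tilde O(n^{15/8})$ edges in $\tilde O(D+n^{7/8})$ rounds for one source. For three or more failures, Bodwin and Parter [PODC21] left open whether a subquadratic number of edges can be achieved in a sublinear number of rounds.

We answer this question for every constant $k$. Our algorithm computes a $k$ FT-MBFS with $\tilde O(\sigma^{1/2^k}n^{2-1/2^k})$ edges, the size of the centralized construction of Bodwin et al. [ICALP17], in $\tilde O(D+\sigma^{1/2^k}n^{1-1/2^k})$ rounds. For two failures this improves both the size and the number of rounds. A variant comes within a factor $n^{\varepsilon}$ of the optimal dual failure size $\Theta(\sigma^{1/3}n^{5/3})$ in $\tilde O(D+n^{1-3\varepsilon})$ rounds. The key step is to describe a set of failures by the times at which a BFS meets them, and not by the failed edges themselves. We also obtain sublinear time constructions of $+2$ and $+4$ additive spanners for any constant number of failures.

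## 1 Introduction

Communication networks often route messages along shortest paths from a few designated vertices. Links fail from time to time, so it is useful to maintain a sparse subnetwork that still contains shortest paths after a few failures. Usually no processor knows the whole network, and the network has to find this subnetwork by itself. We study the following two structures in this setting.

**Definition 1** ($k$ FT-MBFS). *Given a graph $G=(V,E)$ and sources $S\subseteq V$, a subgraph $H$ is a $k$ FT-MBFS if for every $s\in S$, $v\in V$ and $F\subseteq E$ with $|F|\le k$, the distance from $s$ to $v$ is the same in $H\setminus F$ and in $G\setminus F$.*

**Definition 2** (Fault tolerant additive spanner). *A subgraph $H$ is a $k$ fault $+\beta$ spanner of $G$ if for every $F\subseteq E$ with $|F|\le k$, every distance in $H\setminus F$ exceeds the corresponding distance in $G\setminus F$ by at most $\beta$.*

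Parter and Peleg [12] introduced FT-MBFS structures and proved the tight bound $\Theta(\sigma^{1/2}n^{3/2})$ for one failure. Parter [10] proved the tight bound $\Theta(n^{5/3})$ for two failures and one source, and the lower bound $\Omega(\sigma^{1/(k+1)}n^{2-1/(k+1)})$ in general. Gupta and Khan [7] matched this lower bound for two failures and any number of sources. For arbitrary $k$, Bodwin, Grandoni, Parter and Vassilevska Williams [2] gave a construction with $\tilde O(\sigma^{1/2^k}n^{2-1/2^k})$ edges. It runs a separate search for each of the $n$ target vertices, so a direct distributed implementation is not sublinear.

Much less is known in the CONGEST model. Ghaffari and Parter [6] handled one source and one failure with $O(n^{3/2})$ edges in $\tilde O(D)$ rounds. Parter [11] extended this to $\sigma$ sources, with $\tilde O(\sigma^{1/2}n^{3/2})$ edges in $\tilde O(D+\sqrt{\sigma n})$ rounds. For two failures she obtained $\tilde O(\sigma^{1/8}n^{15/8})$ edges in $\tilde O(D+\sigma^{1/8}n^{7/8}+\sigma^{5/4}n^{3/4})$ rounds. Bodwin and Parter [3] call a distributed construction *efficient* if its size is subquadratic and its number of rounds is sublinear (apart from the term $D$). They point out that efficient constructions are lacking for three or more failures. They reach three failures for $+4$ spanners and for distances within $S\times S$, by a reduction to the dual failure case. The question remained open for FT-MBFS structures and $+2$ spanners with $k\ge3$, and for $+4$ spanners with $k\ge4$.

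### 1.1 Our Contributions

We give efficient constructions of all these structures for every constant number of edge failures. The algorithms are randomized, and all their guarantees hold with high probability.

**Theorem 3** (Distributed $k$ FT-MBFS). *For every constant $k\ge1$, a $k$ FT-MBFS with $\tilde O(\sigma^{1/2^k}n^{2-1/2^k})$ edges can be computed in $\tilde O(D+\sigma^{1/2^k}n^{1-1/2^k})$ rounds.*

For $k=1$ these are the bounds of [11]. For $k=2$ and one source we get $\tilde O(n^{7/4})$ edges in $\tilde O(D+n^{3/4})$ rounds. With more rounds, still sublinear, the size approaches the optimum.

**Theorem 4** (Near optimal dual FT-MBFS). *For every $1\le y\le(n/\sigma)^{1/4}$, a $2$ FT-MBFS with $\tilde O(y^{1/3}\sigma^{1/3}n^{5/3})$ edges can be computed in $\tilde O(D+n/y)$ rounds.*

For more failures, the same method gives subgraphs sparser than the centralized bound of [2]. For example, for three failures and one source it gives $\tilde O(n^{13/7+\varepsilon})$ edges in place of $\tilde O(n^{15/8})$.

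**Theorem 5** (Sparser $k$ FT-MBFS). *Let $k\ge3$ be a constant and $\alpha=1/(7\cdot2^{k-3})$. For every $1\le y\le(n/\sigma)^{1/2^k}$, a $k$ FT-MBFS with $\tilde O(y^{1/7}\sigma^{\alpha}n^{2-\alpha})$ edges can be computed in $\tilde O(D+n/y)$ rounds.*

Finally, we match the centralized spanner sizes of [2, 3] up to logarithmic factors.

**Theorem 6** (Additive spanners). *For every constant $k\ge1$, a subgraph with $\tilde O(n^{2-1/(2^k+1)})$ edges that is both a $k$ fault $+2$ spanner and a $(k+1)$ fault $+4$ spanner can be computed in $\tilde O(D+n^{1-1/(2^k+1)})$ rounds.*

Our analysis shares some features with that of Gupta and Khan [7], which builds on Parter [10]. Theirs counts only last edges, splits the replacement paths using two distance thresholds, and bounds the remaining short paths by the number of *lengths* they can have. We too count only last edges and use distance thresholds. Our searches are indexed by tuples of distances, and $k$ thresholds keep the number of relevant tuples small. Theorems 4 and 5 also use the multiple source bound of [7] as a black box.

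### 1.2 Related Work

Weimann and Yuster [15] handle multiple failures by computing shortest paths in random subgraphs, and Dinitz and Krauthgamer [4] use this idea for spanners. Capturing paths of length $\ell$ in this way takes $\tilde O(\ell^k)$ subgraphs, which is sublinear only for $\ell<n^{1/k}$. We also delete edges at random, but only in $k$ steps of a BFS.

Hitting long paths by random landmarks is standard for replacement paths [14]. Landmarks at several distance scales are used in [2], and by Parter and Petruschka [13] for color faults. We run many searches together using the random delays of Leighton, Maggs and Rao [8] (see also [5]), as do [6, 11]. The view of the edges at a vertex as a set cover instance is due to Parter and Peleg [12]. The reductions from spanners to preservers follow [1, 2, 3].

### Outline of the paper

Section 2 fixes the notation and Section 3 gives an overview. Section 4 describes the algorithm and proves Theorem 3. Section 5 changes the rule for selecting edges and proves Theorems 4 and 5. Section 6 constructs the spanners, and Section 7 concludes. Proofs of three standard facts are given in the Appendix for completeness.

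## 2 Preliminaries

The graph $G=(V,E)$ is connected, undirected and unweighted, with $n$ vertices and $m$ edges. In the CONGEST model each vertex initially knows $n$, its incident edges and whether it is a source. In each round it may send $O(\log n)$ bits over each incident edge, and local computation is free. At the end each vertex must know which of its edges belong to the output. In $O(D)$ rounds all vertices can learn a 2-approximation of $D$ and the size of any given vertex set.

The number $k$ is a constant, and $\tilde O(\cdot)$ hides a factor $\log^{O_k(1)}n$. We use the following notation.

- $|P|$, $P[a,b]$: the number of edges of a path $P$, and its subpath from $a$ to $b$.
- $dist(u,v,F)$: the distance from $u$ to $v$ in $G\setminus F$.
- *Tight edge*: an edge is tight for $(s,v,F)$ if it is the last edge of some shortest path from $s$ to $v$ in $G\setminus F$.
- *Query*: a triple $(s,v,F)$ with $s\in S$, $v\ne s$, $|F|\le k$ and $dist(s,v,F)<\infty$. There are $n^{O(k)}$ queries.
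- $opt_j(R)$: the minimum number of edges in a $j$ FT-MBFS for the source set $R$.

As in [7, 10, 12], it is enough to collect last edges.

**Lemma 7.** *If $H$ contains a tight edge for every query, then $H$ is a $k$ FT-MBFS.*

We also use random delays in the following form.

**Lemma 8.** *Consider $n^{O(1)}$ procedures with $O(\log n)$-bit names. Each runs for at most $L$ steps and, over its whole run, sends at most one $O(\log n)$-bit message along each edge in each direction. Suppose that each edge carries at most $K$ messages in total in each direction, and that $K$ and $L$ are known. Then, with high probability, all the procedures can be executed in $\tilde O(D+K+L)$ rounds.*

## 3 Overview

A BFS that avoids a failure set $F$ differs from an ordinary BFS in at most $k$ steps, namely those in which it first meets an edge of $F$. Suppose we know these $k$ *times*, but not the edges. In each of these steps we discard a random constant fraction of the available edges. A shortest path has only one edge per step. So, with constant probability, we discard all of $F$ and spare the paths that matter. Thus one search serves all failure sets with the same times.

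There are still too many tuples of times. We define the *cost* of a tuple to be the product of the gaps between its consecutive times, the last gap ending at the current time. A search is stopped when its cost exceeds a budget $B$. We show that each vertex then takes part in only $\tilde O(B)$ searches from a given source, however deep the searches go.

It remains to show that cheap searches suffice. Fix thresholds $d_1\le\dots\le d_k$ and follow a replacement path backwards from its target $v$. If its last $d_1$ edges do not depend on the failures, a random landmark on them supplies a tight edge. Otherwise some failed edge lies on a closed walk of length at most $2d_1$ through $v$. We remove that edge and repeat with $d_2$, and so on. If this stops after $j$ failures, the $j$ closed walks force the times to cluster, and the cost is $O(d_1\cdots d_j)$. Moreover, the search can start from one of $\tilde O(n/d_{j+1})$ landmarks. Balancing the thresholds gives Theorem 3.

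A search may discard many edges, so it can report edges that no real failure set needs. We show that this is much less likely than simulating a real failure set. Each vertex can therefore ignore rare outcomes and keep a minimum cover of the rest. This cover is no larger than the degree of the vertex in an optimal structure, which gives Theorems 4 and 5.

## 4 Distributed $k$ FT-MBFS

We first describe the searches run by the algorithm.

**Definition 9** (Scheduled search). *Let $r\in V$, let $M\subseteq E$ be a set of* marked *edges, and let $\Theta$ be a finite set of nonnegative integers, called a* schedule. *The search $(r,M,\Theta)$ reaches $r$ at time $0$. For $t=0,1,\dots$, every vertex reached at time $t$ offers edges to its neighbors: all its edges if $t\notin\Theta$, and only its unmarked edges if $t\in\Theta$. A vertex that has not been reached yet and is offered an edge is reached at time $t+1$. The edges offered to it in this step are its* entry edges.

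When $r$ and $M$ are fixed, $T_\Theta(z)$ denotes the time at which $z$ is reached, or $\infty$ if it is never reached. An *entry path* is a path from $r$ in which every edge is an entry edge of its later endpoint. An edge $(a,b)$ is *blocked* if it is marked and $\min\{T_\Theta(a),T_\Theta(b)\}\in\Theta$. We write $X_\Theta$ for the set of blocked edges.

**Definition 10** (Cost and records). *For $\Theta=\{\tau_1<\dots<\tau_h\}$ and $t>\tau_h$, let*
$$cost(\Theta,t)=(\tau_2-\tau_1)(\tau_3-\tau_2)\cdots(\tau_h-\tau_{h-1})(t-\tau_h),$$
*and let $cost(\emptyset,t)=1$. Given $j\le k$ and $B\ge1$, the pair $(\Theta,t)$ is* admissible *if $|\Theta|\le j$, $t$ is finite and exceeds all elements of $\Theta$, and $cost(\Theta,t)\le B$. The schedule $\Theta$ is a* record *of $z$ for $(r,M)$ if $(\Theta,T_\Theta(z))$ is admissible.*

The algorithm takes integer thresholds $1\le d_1\le\dots\le d_k$. For a sufficiently large constant $c=c(k)$, put
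$$p=\frac1{32k^{k+1}},\qquad q=\lceil c\,p^{-k}\ln n\rceil,\qquad B_j=\prod_{l=1}^{j}2l\,d_l\quad(B_0=1).$$
For $0\le j<k$, the set $R_j$ consists of $S$ and of every vertex chosen independently with probability $\min\{1,c\ln n/d_{j+1}\}$. Also $R_k=S$. With high probability, $|R_j|=\tilde O(\sigma+n/d_{j+1})$ for all $j<k$.

---

**Procedure** Distributed-FT-MBFS$(S,d_1,\dots,d_k)$

1. Draw $M_1,\dots,M_q\subseteq E$, putting each edge in each set independently with probability $p$. One endpoint draws the marks of an edge and tells the other.
2. **for** each stage $j=0,\dots,k$ **do**
3. &emsp; Draw $R_j$.
4. &emsp; For all $r\in R_j$ and $i\le q$, every vertex computes its records for $(r,M_i)$ with parameters $j$ and $B_j$, together with their entry edges.
5. &emsp; Every vertex $v$ adds to $H$ one entry edge of each of its records with $r\ne v$.

---

### 4.1 Properties of scheduled searches

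**Lemma 11.** *Fix $r$ and $M$. Let $\Theta$ be a schedule, let $t'\ge0$ and let $\Theta'=\Theta\cap[0,t')$.*

a. *$T_\Theta(z)=dist(r,z,X_\Theta)$ for every $z$. The entry paths are exactly the shortest paths from $r$ in $G\setminus X_\Theta$.*

b. *The searches with schedules $\Theta$ and $\Theta'$ agree up to time $t'$, including the entry edges of the vertices reached at time $t'$. Moreover, $X_{\Theta'}\subseteq X_\Theta$.*

c. *If $(\Theta,t)$ is admissible and $t'\le t$, then $(\Theta',t')$ is admissible.*

*Proof.* a. An edge $(a,b)$ with $T_\Theta(a)<T_\Theta(b)$ is offered by $a$ if and only if it is not blocked. Hence the search is a BFS of $G\setminus X_\Theta$.

b. The steps taken at times $0,\dots,t'-1$ depend only on $\Theta\cap[0,t')$. Every edge of $X_{\Theta'}$ has its earlier endpoint reached before time $t'$, so it is blocked in both searches.

c. Passing from $(\Theta,t)$ to $(\Theta',t')$ drops some factors of the cost, each at least $1$, and does not increase any other factor. □

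The next lemma bounds the congestion.

**Lemma 12.** *For fixed $r$ and $M$, every vertex $z$ has $O(B\log^k(2B))$ records.*

*Proof.* Let $\Theta=\{\tau_1<\dots<\tau_h\}$ be a record with $h\ge1$, and let $t=T_\Theta(z)$. Let $t_l$ be the time at which $z$ is reached with the schedule $\{\tau_1,\dots,\tau_l\}$. We claim that
$$\tau_l<t_{l-1}\le t\qquad(1\le l\le h).$$
Apply Lemma 11b with $t'=\tau_l$. The first inequality holds because $t>\tau_l$ and the two searches agree up to time $\tau_l$. The second follows from the inclusion of blocked sets and Lemma 11a.

Encode $\Theta$ by the positive integers
$$c_1=t_0-\tau_1,\qquad c_l=\min\{\tau_l-\tau_{l-1},\;t_{l-1}-\tau_l\}\quad(2\le l\le h),$$
together with one bit for each $l\ge2$ telling which term is the minimum. Since $t_{l-1}$ is determined by $\tau_1,\dots,\tau_{l-1}$, the code determines $\tau_1,\tau_2,\dots$ in turn.

Put $\gamma_l=\tau_{l+1}-\tau_l$ for $l<h$, and $A_l=t-\tau_l$. Then $c_1\le A_1$ and $c_l\le\min\{\gamma_{l-1},A_l\}$. Since $A_{l-1}=\gamma_{l-1}+A_l\le2\max\{\gamma_{l-1},A_l\}$, we get
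$$A_{l-1}\,c_l\le2\gamma_{l-1}A_l.$$
Applying this for $l=2,\dots,h$ gives
$$c_1c_2\cdots c_h\le2^{h-1}\gamma_1\cdots\gamma_{h-1}A_h=2^{h-1}cost(\Theta,t)\le2^{h-1}B.$$
At most $N(1+\ln N)^{h-1}$ tuples of $h$ positive integers have product at most $N$. Summing over $h\le k$ and over the bits proves the lemma. □

**Lemma 13.** *With high probability, line 4 of stage $j$ can be executed in $\tilde O(D+|R_j|B_j)$ rounds.*

*Proof.* We work in phases $h=0,\dots,j$. Phase $h$ finds the records of size $h$, with their arrival times and entry edges. It has one procedure for each name $(r,i,\Theta)$ with $|\Theta|=h$. In phase $0$ each procedure is an ordinary BFS and takes $O(D)$ steps.

Let $h\ge1$, $\tau=\max\Theta$ and $\Theta^-=\Theta\setminus\{\tau\}$. If $(\Theta^-,\tau)$ is not admissible, then $\Theta$ is not a record of any vertex, by Lemma 11c. Otherwise, by Lemma 11b, the vertices with $T_\Theta=\tau$ are exactly those having the record $\Theta^-$ with arrival time $\tau$. They know this from the previous phase. In step $1$ they start the procedure by sending its name along their unmarked edges.

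Suppose that a vertex $w$ first receives this name in step $\ell$. It ignores the message if $(\Theta,\tau+\ell)$ is not admissible, or if $T_\Theta(w)\le\tau$. It can test the latter condition locally. Indeed, by Lemma 11b and 11c, we have $T_\Theta(w)=t'\le\tau$ if and only if $w$ already holds the record $\Theta\cap[0,t')$ with arrival time $t'$. If $w$ does not ignore the message, it stores the record $\Theta$ with arrival time $\tau+\ell$. Its entry edges are those on which the name arrived in this step. In the next step it sends the name along all its edges.

This is exactly the search $(r,M_i,\Theta)$, continued for as long as it is admissible. Since $\ell\le cost(\Theta,\tau+\ell)$, it takes $O(B_j)$ steps.

In any phase, a record of a vertex causes at most one message on each of its edges. By Lemma 12, each edge therefore carries $\tilde O(|R_j|qB_j)$ messages. Lemma 8 completes the proof. □

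We now show that one schedule can simulate a set of failures. For $r\in V$, $F'\subseteq E$ and $g=(a,b)\in F'$, put $\tau(g)=\min\{dist(r,a,F'),dist(r,b,F')\}$. Define
$$\Theta(r,v,F')=\{\tau(g)\;:\;g\in F',\ \tau(g)<dist(r,v,F')\}.$$

**Lemma 14.** *Let $|F'|\le j\le k$, let $Z'$ be a shortest path from $r$ to $v$ in $G\setminus F'$, and let $\Theta=\Theta(r,v,F')$. Mark each edge independently with probability $p$. With probability at least $p^j/2$, the path $Z'$ is an entry path of the search $(r,M,\Theta)$ and every entry path to $v$ avoids $F'$.*

*Proof.* Let $T=|Z'|$ and $F''=\{g\in F':\tau(g)<T\}$. For each $g\in F''$, fix a path of length $\tau(g)$ in $G\setminus F'$ from $r$ to an endpoint of $g$. Call these paths and $Z'$ the *fixed paths*. Each of them is a shortest path in $G\setminus F'$.

Let $Y$ consist of the $(t+1)$-th edge of each fixed path, for each $t\in\Theta$. Then $|Y|\le j(j+1)$ and $Y\cap F'=\emptyset$. With probability at least $p^j(1-p)^{j(j+1)}\ge p^j/2$, all of $F''$ is marked and all of $Y$ is unmarked. Assuming this, we prove the following by induction on $t=0,\dots,T$.

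(i) No vertex reached by time $t$ has an entry edge in $F'$.

(ii) The first $t$ edges of every fixed path form an entry path.

Both are trivial for $t=0$. Assume them for some $t<T$. By (i), a vertex $z$ reached at time $t'\le t$ has $dist(r,z,F')\le t'$.

Suppose that a vertex $a$ reached at time $t$ offers $g=(a,b)\in F'$ to an unreached vertex $b$. Then $\tau(g)\le t<T$, so $g\in F''$. By (ii), the end of the fixed path of $g$ was reached at time $\tau(g)$. This end is not $b$, so it is $a$. Hence $t=\tau(g)\in\Theta$. But $g$ is marked, so it is not offered. This contradiction proves (i) for $t+1$.

The vertex at position $t+1$ on a fixed path has distance $t+1$ from $r$ in $G\setminus F'$, so it is not reached by time $t$. Its predecessor on the path is reached at time $t$, and offers the edge between them because this edge is unmarked if $t\in\Theta$. This proves (ii) for $t+1$. The case $t=T$ is the lemma. □

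### 4.2 Properties of replacement paths

The following lemma is the main structural result. We write $d_{k+1}=\infty$.

**Lemma 15.** *Let $(s,v,F)$ be a query and let $Z$ be a shortest path from $s$ to $v$ in $G\setminus F$. There is a set $F'\subseteq F$, of size $j$ say, such that the following hold for every vertex $r\ne v$ of $Z$ with $|Z[r,v]|\le d_{j+1}$.*

a. *$Z[r,v]$ is a shortest path in $G\setminus F'$, and every shortest path from $r$ to $v$ in $G\setminus F'$ avoids $F$.*

b. *$cost(\Theta(r,v,F'),|Z[r,v]|)\le B_j$.*

*Proof.* Let $z_l$ be the vertex of $Z$ with $|Z[z_l,v]|=\min\{d_l,|Z|\}$. Start with $F_0=\emptyset$ and do the following for $l=1,2,\dots$. If every shortest path from $z_l$ to $v$ in $G\setminus F_{l-1}$ avoids $F$, stop with $j=l-1$ and $F'=F_j$. Otherwise choose such a path $Q_l$ containing an edge $g_l\in F$, and put $F_l=F_{l-1}\cup\{g_l\}$. The process stops at the latest when $F_{l-1}=F$.

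For $l\le j$ we have $|Q_l|\le|Z[z_l,v]|\le d_l$. So $Q_l$ and $Z[z_l,v]$ together form a closed walk $W_l$ through $v$ with at most $2d_l$ edges. This walk avoids $F_{l-1}$ and traverses $g_l$ exactly once.

a. Let $z=z_{j+1}$, so that $r$ lies on $Z[z,v]$. The shortest paths from $z$ to $v$ in $G\setminus F'$ avoid $F$, and hence are no shorter than $Z[z,v]$. Thus $Z[z,v]$ and its suffix $Z[r,v]$ are shortest in $G\setminus F'$. If $Q$ is any shortest path from $r$ to $v$ in $G\setminus F'$, then $Z[z,r]$ followed by $Q$ is a shortest path from $z$ in $G\setminus F'$. So $Q$ avoids $F$.

b. Let $T=|Z[r,v]|=dist(r,v,F')$ and $\Theta=\Theta(r,v,F')$. Call the differences between consecutive elements of $\Theta\cup\{T\}$ the *gaps*. There are at most $j$ gaps, and the cost is their product. We claim that, for each $1\le l\le j$,
$$\text{at most } j-l \text{ gaps exceed } 2l\,d_l. \tag{1}$$

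Let $U$ be the union of $W_1,\dots,W_l$. It is a connected graph that contains $v$ and has at most $2l\,d_l$ edges. Delete $g_1,\dots,g_l$ from $U$ in this order. When $g_i$ is deleted, the walk $W_i$ is still intact and traverses $g_i$ exactly once, so $g_i$ is not a bridge. Hence $U\setminus F_l$ is connected.

Suppose that $\mu$ of the edges $g_{l+1},\dots,g_j$ belong to $U$. Then $U\setminus F'$ has at most $\mu+1$ components. Within a component, the values $dist(r,\cdot,F')$ are either all infinite or lie in an interval of length $2l\,d_l$. The number $T$, and the number $\tau(g)$ for each edge $g\in F'$ of $U$, are such values. The other $j-l-\mu$ edges of $F'$ contribute at most one element of $\Theta$ each. So $\Theta\cup\{T\}$ is covered by $j-l+1$ intervals of length $2l\,d_l$. No such interval contains elements on both sides of a gap exceeding $2l\,d_l$. This proves (1).

By (1) with $l=j-i+1$, the $i$-th largest gap is at most $2(j-i+1)d_{j-i+1}$. Hence the product of the gaps is at most $B_j$. □

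Combining the last two lemmas gives the statement on which all our constructions rely.

**Lemma 16.** *For every query $(s,v,F)$, fix a shortest path $Z$ from $s$ to $v$ in $G\setminus F$, independently of the landmarks and marks. With high probability, every query has a stage $j$, a vertex $r\in R_j\setminus\{v\}$ on $Z$ and a schedule $\Theta$ such that the following hold for more than $p^jq/8$ indices $i$.*

1. *$\Theta$ is a record of $v$ for $(r,M_i)$ in stage $j$.*
2. *$Z[r,v]$ is an entry path of the search $(r,M_i,\Theta)$.*
3. *Every entry path to $v$ in this search is a shortest path from $r$ in $G\setminus F$. In particular, every entry edge of $v$ is tight for $(s,v,F)$.*

*Proof.* Take $F'$ and $j$ from Lemma 15. If $|Z|\le d_{j+1}$, let $r=s\in R_j$. Otherwise $j<k$, and with high probability one of the $d_{j+1}$ vertices preceding $v$ on $Z$ belongs to $R_j$. Let $r$ be such a vertex. Put $\Theta=\Theta(r,v,F')$.

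By Lemma 15a we may apply Lemma 14 with $Z'=Z[r,v]$. Its conclusion holds independently for each $M_i$ with probability at least $p^j/2$. By the Chernoff bound, with high probability it holds for more than $p^jq/8$ indices.

For such an index, item 2 holds and $T_\Theta(v)=|Z[r,v]|$. Item 1 then follows from Lemma 15b. Every entry path to $v$ has length $|Z[r,v]|$ and avoids $F'$, so it avoids $F$ by Lemma 15a. Preceded by $Z[s,r]$, it gives a shortest path from $s$ to $v$ in $G\setminus F$. This is item 3. A union bound over the queries finishes the proof. □

### 4.3 Space and Round Analysis

By Lemma 16, the procedure adds a tight edge for every query. So $H$ is a $k$ FT-MBFS by Lemma 7. By Lemmas 12 and 13, stage $j$ adds $\tilde O(|R_j|B_j)$ edges per vertex and takes $\tilde O(D+|R_j|B_j)$ rounds.

Let $x=(n/\sigma)^{1/2^k}$ and $d_l=\lceil x^{2^{l-1}}\rceil$. Since $\sigma=n/x^{2^k}$, for every $0\le j\le k$ we have
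$$|R_j|=\tilde O(n/x^{2^j}),\qquad B_j=O(x^{2^j-1}),\qquad |R_j|B_j=\tilde O(n/x).$$
Thus $H$ has $\tilde O(n^2/x)$ edges and is found in $\tilde O(D+n/x)$ rounds. This completes the proof of Theorem 3.

**Remark.** Each message is processed with a constant number of dictionary operations. So the procedure also runs sequentially in $\tilde O(m\,\sigma^{1/2^k}n^{1-1/2^k})$ time, compared with $O(mn)$ time in [2].

## 5 Extension to sparser structures

We now replace line 5 of the procedure. For $r\in R_j\setminus\{v\}$ and a schedule $\Theta$, say that a set $C$ of edges *misses* the index $i$ if $\Theta$ is a record of $v$ for $(r,M_i)$ and none of its entry edges is in $C$.

> **5′.** Every vertex $v$ adds to $H$ a smallest set $C_j(v)$ of incident edges that, for every $r\in R_j\setminus\{v\}$ and every $\Theta$, misses at most $p^jq/8$ indices.

This takes no additional communication, apart from telling the neighbors which edges were chosen. The output is still a $k$ FT-MBFS. Indeed, Lemma 16 provides more than $p^jq/8$ indices in which all entry edges are tight, and $C_j(v)$ cannot miss all of them.

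### 5.1 Comparison with an optimal structure

The searches may block many edges. Nevertheless, a structure designed for only $j$ failures rarely misses them.

**Lemma 25.** *Let $H^*$ be a $j$ FT-MBFS for a source set containing $r$, where $j\le k$. Let $v\ne r$ and $|\Theta|\le j$, and mark each edge independently with probability $p$. The probability that the search $(r,M,\Theta)$ reaches $v$, but no entry edge of $v$ belongs to $H^*$, is at most $p^j/32$.*

*Proof.* For each $F$ with $|F|\le j$ and $dist(r,v,F)<\infty$, fix a path $Q_F$ in $H^*$ that is a shortest path from $r$ to $v$ in $G\setminus F$. Call a sequence of edges $g_1,g_2,\dots$ *regular* if each $g_l$ is the $(t+1)$-th edge of $Q_{\{g_1,\dots,g_{l-1}\}}$ for some $t\in\Theta$. This notion does not depend on $M$. There are at most $j^{j+1}$ regular sequences of length $j+1$, and each consists of distinct edges. So the probability that one of them is entirely marked is at most $(jp)^{j+1}\le p^j/32$.

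Suppose that the event in the lemma occurs. We show that every regular sequence of at most $j$ blocked edges, including the empty one, can be extended by a blocked edge. Since blocked edges are marked, this proves the lemma.

Let $F\subseteq X_\Theta$ be the set of edges in the sequence. Since $v$ is reached, $Q_F$ exists. If $Q_F$ avoided $X_\Theta$, it would be a shortest path in $G\setminus X_\Theta$. By Lemma 11a its last edge would be an entry edge in $H^*$, a contradiction.

So let $(a,b)$ be the first blocked edge of $Q_F$, and let it be the $(t+1)$-th edge. The part of $Q_F$ before it has no blocked edge, so $T_\Theta(a)\le t$. Since $F\subseteq X_\Theta$, we also have $T_\Theta(a)\ge dist(r,a,F)=t$ and $T_\Theta(b)\ge t+1$. Thus $t$ is the smaller arrival time of the two endpoints. As the edge is blocked, $t\in\Theta$, and so this edge extends the sequence. □

**Lemma 26.** *With high probability, stage $j$ with line 5′ adds at most $\min\{\tilde O(n|R_j|B_j),\,2\,opt_j(R_j)\}$ edges.*

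*Proof.* Taking one entry edge of each record misses nothing, which gives the first bound by Lemma 12.

For the second, fix $R_j$ and an optimal $j$ FT-MBFS $H^*$ for it. These are independent of the marks. Fix $v$, $r$ and $\Theta$. By Lemma 25, the edges of $H^*$ at $v$ miss each index independently with probability at most $p^j/32$. With high probability they miss at most $p^jq/8$ indices. Only $n^{O(k)}$ triples $(v,r,\Theta)$ are relevant, since all arrival times are below $n$. Hence the edges of $H^*$ at $v$ are a feasible choice in line 5′ for every $v$. So $|C_j(v)|\le\deg_{H^*}(v)$, and we sum over $v$. □

**Remark.** Line 5′ uses the free local computation of the model. It is an instance of submodular set cover, so the greedy algorithm [16] solves it in polynomial time at the price of a factor $O(\log n)$ in the size.

### 5.2 Space Analysis

We use the following result.

**Theorem 27** (Gupta and Khan [7]). *For every $n$-vertex graph and every source set $R$, we have $opt_2(R)=O(|R|^{1/3}n^{5/3})$.*

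*Proof of Theorem 4.* Let $k=2$ and $x=(n/(y\sigma))^{1/3}$. The condition on $y$ gives $x\ge y$. Take $d_1=\lceil x\rceil$ and $d_2=\lceil x^2\rceil$.

In stages $0$ and $1$ we have $|R_j|B_j=\tilde O(n/x)$. These stages add $\tilde O(n^2/x)=\tilde O(y^{1/3}\sigma^{1/3}n^{5/3})$ edges. In stage $2$ we have $|R_2|B_2=O(\sigma x^3)=O(n/y)$. By Lemma 26 and Theorem 27, this stage adds $O(\sigma^{1/3}n^{5/3})$ edges. By Lemma 13, the total number of rounds is $\tilde O(D+n/y)$. □

*Proof of Theorem 5.* Let $x=(n/\sigma)^{\alpha}y^{-1/7}$. The condition on $y$ gives $x\ge y$. Define
$$\delta_1=x,\qquad\delta_2=x^2,\qquad\delta_3=yx^3,\qquad\delta_{j+1}=x\,\delta_1\cdots\delta_j\quad(j\ge3),$$
and take $d_l=\lceil\delta_l\rceil$ for $l\le k$. For $j\ge3$ we have $\delta_{j+1}=(x^7y)^{2^{j-3}}$, so $\delta_{k+1}=n/\sigma$. Hence $|R_j|=\tilde O(n/\delta_{j+1})$ for all $j\le k$.

For $j\ne2$ this gives $|R_j|B_j=\tilde O(n/x)$. For $j=2$ it gives $|R_2|B_2=\tilde O(n/y)$. By Lemma 26 and Theorem 27, stage $2$ adds $\tilde O((n/x^3)^{1/3}n^{5/3})=\tilde O(n^2/x)$ edges. So the algorithm takes $\tilde O(D+n/y)$ rounds and outputs $\tilde O(n^2/x)=\tilde O(y^{1/7}\sigma^\alpha n^{2-\alpha})$ edges. □

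## 6 Fault Tolerant Spanners with additive stretch 2 and 4

For the $+4$ spanner we need to preserve particular shortest paths. Give each edge an independent uniform integer weight $w(a,b)=-w(b,a)\in[-W,W]$, where $W=n^{\Theta(k)}$ is sufficiently large. Let $\pi(s,v\mid F)$ be the path of least total weight among the shortest paths from $s$ to $v$ in $G\setminus F$. With high probability it is unique for all $s$, $v$ and $|F|\le k+1$ (see Appendix A). Its subpaths are then also the unique least weight shortest paths between their ends.

**Theorem 28** (Bodwin and Parter [3]). *Suppose that these paths are unique. Let $1\le|F|\le k+1$ and let $s,s'$ be connected in $G\setminus F$. Then there are a vertex $z$ and a set $F'\subsetneq F$ such that $\pi(s,z\mid F')$, followed by the reverse of $\pi(s',z\mid F')$, is a shortest path from $s$ to $s'$ in $G\setminus F$.*

In [3] the weights are scaled down and added to the unit edge lengths, which selects the same paths.

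**Lemma 29.** *Within the bounds of Theorem 3, we can compute a subgraph containing $\pi(s,v\mid F)$ for every query $(s,v,F)$.*

*Proof.* We run the procedure of Section 4 with one change. With each record, a vertex also stores the least weight of an entry path to it. It includes this $O(\log n)$-bit value in its messages. A vertex starting the procedure for $\Theta$ uses the value of its record $\Theta^-$, which is correct by Lemma 11b. In line 5, each vertex adds the last edge of a least weight entry path. The bounds on the size and the rounds do not change.

Apply Lemma 16 with $Z=\pi(s,v\mid F)$. For any index it provides, $Z[r,v]$ is an entry path, and all entry paths to $v$ are shortest paths in $G\setminus F$. So $Z[r,v]$ is the unique entry path to $v$ of least weight, and its last edge is added. Every prefix of $Z$ is the selected path to its own end, so all edges of $Z$ are added. □

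*Proof of Theorem 6.* Let $\Delta=n^{1-1/(2^k+1)}$, and call a vertex *heavy* if its degree exceeds $\Delta$. Put each vertex in $S$ independently with probability $\min\{1,c\ln n/\Delta\}$. With high probability $\sigma=\tilde O(n^{1/(2^k+1)})$ and every heavy vertex has at least $k+2$ neighbors in $S$.

Let $H$ consist of all edges at vertices that are not heavy, $k+2$ edges from each heavy vertex to $S$, and the subgraph of Lemma 29. Since $\sigma^{1/2^k}n^{1-1/2^k}=\tilde O(\Delta)$, it has $\tilde O(n\Delta)$ edges and is computed in $\tilde O(D+\Delta)$ rounds.

Let $|F|\le k+1$ and let $P$ be a shortest path from $a$ to $b$ in $G\setminus F$. If $P$ has no heavy vertex, it lies in $H$. Otherwise let $u$ and $u'$ be its first and last heavy vertices. Then $H\setminus F$ contains $P[a,u]$, $P[u',b]$, and edges $(u,s)$ and $(u',s')$ with $s,s'\in S$.

If $|F|\le k$, then $H\setminus F$ preserves the distances from $s$. So it contains a walk from $a$ to $b$ through $s$ of length at most $(|P[a,u]|+1)+(1+|P[u,b]|)=|P|+2$.

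If $|F|=k+1$, then by Theorem 28 and Lemma 29, $H\setminus F$ preserves the distance from $s$ to $s'$. This distance is at most $|P[u,u']|+2$. So $H\setminus F$ contains a walk from $a$ to $b$ of length at most $|P|+4$. □

## 7 Conclusion

We have shown that subquadratic fault tolerant BFS structures and additive spanners can be computed in a sublinear number of rounds, for every constant number of edge failures. For two failures the size comes within a factor $n^\varepsilon$ of the optimum.

Three questions remain. We do not prove that our round bounds are optimal, and it is open whether the $\tilde O(D)$ rounds of [6] can be achieved for two or more failures. For $k\ge3$ our sizes are still above the lower bound of [10]. Finally, the proof of Lemma 15b relies on edge failures in an undirected graph, so vertex failures and directed graphs need a different argument.

## A Omitted Proofs

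*Proof of Lemma 7.* Fix $s$ and $F$, and use induction on $dist(s,v,F)$. Let $(u,v)\in H$ be tight for $(s,v,F)$. Then $(u,v)\notin F$ and $dist(s,u,F)=dist(s,v,F)-1$. By induction $H\setminus F$ contains a shortest path to $u$, and we extend it by $(u,v)$. □

*Proof of Lemma 8.* Round $K$ up to a power of two, and let $\kappa=\Theta(\log n)$ be sufficiently large. A leader draws a $\kappa$-wise independent hash function from names to $\{0,\dots,K-1\}$. It broadcasts the $O(\log^2n)$-bit seed in $\tilde O(D)$ rounds. Group the rounds into blocks of $O(\kappa)$ rounds. A procedure whose name hashes to $\delta$ performs its step $\ell$ in block $\delta+\ell$. Every message carries the name of its procedure, so the receiver can recover $\ell$.

Which messages a procedure sends, and in which steps, does not depend on the delays. Fix an edge, a direction and a block. The at most $K$ messages sent there belong to distinct procedures, and each falls in this block with probability at most $1/K$. So at least $\kappa$ of them do with probability at most $\binom K\kappa K^{-\kappa}\le1/\kappa!$. By a union bound, with high probability every block can deliver all its messages. There are $K+L$ blocks. □

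*Uniqueness of the paths in Section 6.* Fix $s$, $v$ and $F$. All shortest paths from $s$ to $v$ in $G\setminus F$ that use a given edge traverse it in the same direction, away from $s$. So the weights of the directed edges on these paths are independent and uniform in $[-W,W]$. The isolation lemma [9] states that, under such weights on at most $m$ elements, a nonempty family of subsets has a unique member of least weight except with probability $O(m/W)$. A union bound over the $n^{O(k)}$ triples $(s,v,F)$ completes the argument. □
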